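\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lm}{L_{\mathrm{mx}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Stepsizes and Rates for Decentralized Gradient Tracking\\ under the KL Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the gradient-tracking method SONATA for minimizing, over a network, an average of smooth nonconvex losses plus a convex regularizer. Chen, Cao and Scutari proved that its iterates converge when the objective has a Kurdyka--\L{}ojasiewicz (KL) exponent $\theta$ and the mixing rate satisfies $\rho<1/\sqrt5$. We prove convergence for every $\rho<1$ and every desingularizing function. For each symmetric mixing matrix we also determine the largest safe stepsize up to an absolute factor. It is $\min\{1-\lambda_2,(1+\lambda_m)^2\}/\Lm$, where $\lambda_2,\lambda_m$ are the second largest and the smallest eigenvalue, and $\Lm$ is the largest local smoothness constant. The rates are as follows. \textbf{(i)} For $\theta>1/2$, the centralized sublinear rate holds, and its leading constant depends on the network only through the stepsize. \textbf{(ii)} For $\theta=1/2$, the linear rate is set by the slower of gossip and the centralized method. \textbf{(iii)} For $\theta<1/2$, the rate is that of gossip, whatever the conditioning. At a strict local minimizer it improves to $O(\rho^{\nu(1-\theta)/\theta})$ after $\nu$ iterations, with finite termination if $\theta=0$. Each rate is matched by an example on every symmetric network.

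\textbf{Key words.} decentralized optimization, gradient tracking, Kurdyka--\L{}ojasiewicz property, spectral gap, lower bounds.
\end{abstract}

\section{Introduction}
A network of $m\ge2$ agents has to solve
\begin{equation}\tag{P}\label{P}
\min_{x\in\R^d}\ u(x):=f(x)+r(x),\qquad f(x):=\frac1m\sum_{i=1}^m f_i(x).
\end{equation}
The loss $f_i$ is smooth, possibly nonconvex, and private to agent $i$. The regularizer $r$ is convex and common to all agents. Information travels only along the edges of a fixed undirected graph, through a mixing matrix $W$ that contracts disagreement by a factor $\rho<1$.

The objectives of sparse regression, principal component analysis and many other applications have the Kurdyka--\L{}ojasiewicz (KL) property \cite{ABS,LP}. On a single machine, this property makes the bounded trajectories of the proximal gradient method converge, at a rate governed by the KL exponent $\theta$. Chen, Cao and Scutari \cite{CCS} obtained a decentralized counterpart for the SONATA algorithm \cite{SS,SSD}. They prove a sublinear rate for $\theta\in(1/2,1)$, a linear rate for $\theta\in(0,1/2]$, and finite or linear convergence for $\theta=0$.

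Their theorem requires $\rho<1/\sqrt5$, which excludes poorly connected graphs unless every iteration is padded with extra gossip rounds. It also leaves open which stepsizes are safe on a given network, and which rates are best possible. We address these three points.

\subsection{Main contributions}
Let $\Lm$ be the largest smoothness constant of the $f_i$. If $W$ is symmetric, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_m>-1$, put
\[
\Gamma:=\min\{1-\lambda_2,\ (1+\lambda_m)^2\}.
\]

\noindent$\bullet$ \textbf{Every network and every KL function.} If the iterates of SONATA have an accumulation point at which $u$ is KL, they have finite length and converge (Theorem~\ref{thm:main}). We need only $\rho<1$. The desingularizing function is arbitrary, and $W$ may be nonsymmetric or have negative entries. Our stepsize range contains that of \cite[Thm.~2]{CCS}.

\smallskip\noindent$\bullet$ \textbf{The stepsize threshold.} For every symmetric $W$, these conclusions hold when the stepsize satisfies $\alpha\le\Gamma/(16\Lm)$. If $\alpha>16\Gamma/\Lm$, SONATA diverges on a problem whose objective is a strongly convex quadratic (Theorem~\ref{thm:div}).

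\smallskip\noindent$\bullet$ \textbf{Sharp rates.} Let $\kappa$ be the KL coefficient.
\begin{itemize}
\item[i)] For $\theta>1/2$, the error after $\nu$ iterations is $O(\nu^{-\frac{1-\theta}{2\theta-1}})$, with the centralized dependence on $\alpha$ and $\kappa$.
\item[ii)] For $\theta=1/2$ and $\kappa^2\le2\Lm/5$, the worst-case number of iterations under the best constant stepsize is
\[
\Theta\Big(\frac{\Lm}{\kappa^2\,\Gamma}\log\frac1\epsilon\Big)
\]
on every symmetric network.
\item[iii)] For $\theta<1/2$, it is $O((1-\rho)^{-1}\log(1/\epsilon))$, independently of $\kappa$ and $\Lm$. At a strict local minimizer the error is $O(\rho^{\nu(1-\theta)/\theta})$, and this exponent is exact. If moreover $\theta=0$, the method terminates.
\end{itemize}
These counts omit a transient that does not depend on the accuracy $\epsilon$.

\smallskip\noindent$\bullet$ \textbf{Method of proof.} We measure progress by the increments of the proximal outputs. This avoids applying Jensen's inequality to the gossip step, and lets us treat the two ends of the spectrum of $W$ separately. We then apply the KL inequality at a single auxiliary point, rather than at each agent's iterate. The result is one scalar recursion, \eqref{eq:master}, whose constant does not depend on $m$ or $d$.

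\subsection{Related works}
\noindent\textbf{Centralized setting:} The finite-length argument and the classical rates are due to \cite{AB,ABS}, and \cite{LP} develops a calculus of exponents. For $\theta<1/2$, descent methods converge superlinearly \cite{QP}; see also \cite{BMMN}. Section~\ref{sec:tight} shows that SONATA does not inherit this behavior. A KL framework for methods without descent is given in \cite{QMLM}.

\smallskip\noindent\textbf{Decentralized setting:} The closest work is \cite{CCS}, from which we take the idea of imposing the KL property on $u$ rather than on a Lyapunov function. Wu and Wang \cite{WW} remove the connectivity restriction for smooth problems ($r=0$) and symmetric nonnegative matrices, for a family of methods that includes quasi-Newton variants. Their stepsize bound contains a term that is cubic in $1-\rho$.

For $r=0$ and a related form of gradient tracking, Koloskova, Lin and Stich \cite{KLS} separated the roles of the spectral gap and of the negative eigenvalues. Their bounds involve a quantity of order $(1-\rho)\min\{1,1+\lambda_m\}$, which is at most $\Gamma$ and can be much smaller. The harm done by eigenvalues near $-1$ in the stochastic setting is studied in \cite{ACS}. Tian, Chai and Xu \cite{TCX} compute exact rates for $r=0$ and strongly convex $f_i$, in the worst case over all networks with a given $\rho$. The transfer function that we use in Section~\ref{sec:tight} appears in their work. Communication lower bounds under the Polyak--\L{}ojasiewicz condition are proved in \cite{BLL}.

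Three tools in our proofs are borrowed. The penalty $\ip{V}{(I-W)V}/(2\alpha)$ comes from the analysis of decentralized gradient descent \cite{ZY}. Weighting several inequalities between consecutive iterates is the multiplier technique of robust control \cite{LRP}. The auxiliary point is the Br{\o}ndsted--Rockafellar construction \cite{BR}.

\subsection{Notation and paper organization}
We write $1$ for the all-ones vector, $J:=11^\top/m$, and $\|\cdot\|$ for the Euclidean norm. For $A\in\R^{m\times d}$ with rows $a_i^\top$, let $\bar a:=\frac1m\sum_ia_i$ and $A_\perp:=(I-J)A$. Matrices carry the \emph{normalized} inner product and norm
\[
\ip AB:=\tfrac1m\mathrm{tr}(A^\top B),\qquad |A|^2:=\ip AA,\qquad |A|_M^2:=\ip A{MA}.
\]
Thus $|A|^2=\|\bar a\|^2+|A_\perp|^2$ and $|A_\perp|^2=\frac1{2m^2}\sum_{i,j}\|a_i-a_j\|^2$. Finally, $\prox_{\alpha r}(x):=\mathrm{argmin}_y\{r(y)+\|y-x\|^2/(2\alpha)\}$.

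Section~\ref{sec:setup} states the assumptions. Section~\ref{sec:asym} builds the Lyapunov function, Section~\ref{sec:rate} proves the main theorem, and Section~\ref{sec:tight} proves the lower bounds.

\section{Problem Setup and Background}\label{sec:setup}
\begin{assumption}[objective function]\label{as:f}
Each $\nabla f_i$ is $L_i$-Lipschitz with $L_i>0$. The function $r:\R^d\to\R\cup\{+\infty\}$ is proper, closed and convex, and $u$ is bounded below.
\end{assumption}
Put $L:=\frac1m\sum_iL_i$ and $\Lm:=\max_iL_i$. We have $\partial u=\nabla f+\partial r$, and
\begin{equation}\label{eq:wc}
u(y)\ge u(x)+\ip g{y-x}-\tfrac L2\|y-x\|^2\qquad\text{for all } g\in\partial u(x),\ y\in\R^d.
\end{equation}

\subsection{The KL property}
\begin{definition}[\cite{ABS}]\label{def:KL}
The function $u$ is KL at $x^*\in\mathrm{dom}\,u$ if there are a neighborhood $\mathcal N$ of $x^*$, a number $\eta>0$, and a continuous concave $\varphi:[0,\eta)\to\R_+$, of class $C^1$ on $(0,\eta)$ with $\varphi(0)=0$ and $\varphi'>0$, such that
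\[
\varphi'(u(x)-u(x^*))\,\dist(0,\partial u(x))\ge1
\]
for all $x\in\mathcal N$ with $0<u(x)-u(x^*)<\eta$. It has exponent $\theta\in[0,1)$ and coefficient $\kappa>0$ if one can take $\varphi(s)=s^{1-\theta}/(\kappa(1-\theta))$.
\end{definition}
In the latter case the inequality reads $\dist(0,\partial u(x))\ge\kappa(u(x)-u(x^*))^\theta$, which is the hypothesis of \cite{CCS}.

\subsection{The SONATA algorithm}
Agent $i$ starts from any $x_i^0\in\R^d$ and $y_i^0=\nabla f_i(x_i^0)$, and iterates
\begin{gather*}
v_i^\nu=\prox_{\alpha r}(x_i^\nu-\alpha y_i^\nu),\qquad x_i^{\nu+1}=\sum_jw_{ij}v_j^\nu,\\
y_i^{\nu+1}=\sum_jw_{ij}\big(y_j^\nu+\nabla f_j(x_j^{\nu+1})-\nabla f_j(x_j^\nu)\big).
\end{gather*}
The variable $v_i^\nu$ is denoted $x_i^{\nu+1/2}$ in \cite{CCS}.

\begin{assumption}[gossip matrix]\label{as:W}
$W1=W^\top1=1$ and $\rho:=\|W-J\|_2\in(0,1)$.
\end{assumption}
This covers all the matrices of \cite{CCS} except $W=J$, for which SONATA is the centralized method after one iteration. Positivity of $\rho$ is used only under (S1) below and in Theorem~\ref{thm:main}(iv). Note that $\|W\|_2=1$. We write $\delta:=1-\rho$.

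If $W$ is symmetric, we also put $\zeta:=\min\{1,1+\lambda_m\}$. Then $\delta=\min\{1-\lambda_2,1+\lambda_m\}\le\zeta$ and
\[
\delta^2\le\delta\zeta\le\Gamma=\min\{\delta,\zeta^2\}.
\]
In particular, $\Gamma=1-\rho$ when $W\succeq0$.

\begin{assumption}[stepsize]\label{as:a}
The stepsize $\alpha>0$ satisfies one of the following, where $t:=\alpha\rho\Lm$:
\begin{itemize}
\item[\rm(S1)] $\displaystyle\chi:=\frac{\alpha L}2+\frac{t(2+t)}{(1-\rho)^2}<1$;
\item[\rm(S2)] $W$ is symmetric and $\alpha\Lm\le\Gamma/16$.
\end{itemize}
We set $C_0:=8/(1-\chi)$ under {\rm(S1)}, and $C_0:=40$ under {\rm(S2)}.
\end{assumption}
Either condition implies
\begin{equation}\label{eq:small}
\alpha L\le2\delta,\qquad t\le\delta.
\end{equation}
This is clear for (S2). Condition (S1) gives $t<\delta^2/2$ and $\alpha L(\delta^2+4\rho)<2\delta^2$, where $\delta^2+4\rho=(1+\rho)^2\ge1$.

\subsection{Vector/matrix representation}
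Stack the local variables as the rows of $X^\nu,Y^\nu,V^\nu$, and let $\nabla F(X)$ have rows $\nabla f_i(x_i)^\top$. With the proximal map acting row by row,
\[
V^\nu=\prox_{\alpha r}(X^\nu-\alpha Y^\nu),\qquad X^{\nu+1}=WV^\nu,\qquad Y^{\nu+1}=W(Y^\nu+G^\nu),
\]
where $G^\nu:=\nabla F(X^{\nu+1})-\nabla F(X^\nu)$. Averaging the rows gives $\bar x^{\nu+1}=\bar v^\nu$ and $\bar y^\nu=\frac1m\sum_i\nabla f_i(x_i^\nu)$. Hence
\begin{equation}\label{eq:track}
\|\nabla f(\bar x^\nu)-\bar y^\nu\|\le\Lm|X^\nu_\perp|.
\end{equation}
For $\nu\ge1$, define
\[
B^\nu:=V^\nu-V^{\nu-1},\qquad b_\nu:=|B^\nu|,\qquad \tau_\nu:=|Y_\perp^\nu|,\qquad h_\nu:=b_\nu+\alpha\tau_\nu.
\]
Since $X^{\nu+1}-X^\nu=WB^\nu$, we have
\begin{equation}\label{eq:tau}
|G^\nu|\le\Lm b_\nu,\qquad\tau_{\nu+1}\le\rho\tau_\nu+\rho\Lm b_\nu.
\end{equation}
The rows of $S^\nu:=(X^\nu-V^\nu)/\alpha-Y^\nu$ satisfy $s_i^\nu\in\partial r(v_i^\nu)$, and
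\begin{equation}\label{eq:S}
-\alpha S^\nu=B^\nu+(I-W)V^{\nu-1}+\alpha Y^\nu=WB^\nu+(I-W)V^\nu+\alpha Y^\nu.
\end{equation}

\section{Preliminaries: Asymptotic Convergence}\label{sec:asym}
Assumptions~\ref{as:f}--\ref{as:a} are in force in this section and the next. We proceed in three steps.
\begin{itemize}
\item \textbf{Step 1} bounds the disagreement and proves an inexact descent inequality.
\item \textbf{Step 2} turns that inequality into exact descent of a Lyapunov function.
\item \textbf{Step 3} compares the Lyapunov function with the value of $u$ at a nearly stationary point.
\end{itemize}
We drop the index $\nu$ within a computation when no confusion can arise.

\subsection{Step 1: inexact descent}
Define
\[
R^\nu:=\frac1m\sum_ir(v_i^\nu),\qquad\Psi^\nu:=f(\bar v^\nu)+R^\nu,\qquad e_\nu:=\ip{S^\nu}{V_\perp^\nu}.
\]
By convexity, $r(\bar v^\nu)\le R^\nu$, so $\Psi^\nu\ge u(\bar v^\nu)$. Averaging the subgradient inequalities at the points $v_i^\nu$ gives
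\begin{equation}\label{eq:minor}
r(y)\ge R^\nu+\ip{\bar s^\nu}{y-\bar v^\nu}-e_\nu\qquad\text{for all }y\in\R^d.
\end{equation}
The choice $y=\bar v^\nu$ shows that $e_\nu\ge0$.

\begin{lemma}\label{lem:dis}
For $\nu\ge1$,
\[
|V^\nu_\perp|\le\frac{h_\nu}\delta,\qquad|X_\perp^\nu|\le\frac{\rho h_\nu}\delta,\qquad\alpha e_\nu+\ip{V^\nu}{(I-W)V^\nu}\le\frac{h_\nu^2}\delta.
\]
\end{lemma}
\begin{proof}
Pair the second expression in \eqref{eq:S} with $V_\perp^\nu$ to get
\[
\alpha e+\ip V{(I-W)V}=-\ip{WB+\alpha Y}{V_\perp}\le(\rho b+\alpha\tau)|V_\perp|.
\]
The left side is at least $\delta|V_\perp|^2$, so $|V_\perp|\le(\rho b+\alpha\tau)/\delta$. This gives the first and third bounds. For the second, $|X_\perp^\nu|\le\rho|V_\perp^{\nu-1}|\le\rho(|V_\perp^\nu|+b)\le\rho h/\delta$.
\end{proof}

Convexity gives $R^\nu-R^{\nu-1}\le\ip{S^\nu}{B^\nu}$. Smoothness and $\bar v^{\nu-1}=\bar x^\nu$ give
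\[
f(\bar v^\nu)-f(\bar v^{\nu-1})\le\ip{1\nabla f(\bar x^\nu)^\top}{B^\nu}+\tfrac L2b_\nu^2.
\]
Add the two inequalities and use \eqref{eq:track} and the first expression in \eqref{eq:S}:
\begin{equation}\label{eq:desc}
\alpha(\Psi^\nu-\Psi^{\nu-1})\le-\Big(1-\frac{\alpha L}2\Big)b_\nu^2-\ip{(I-W)V^{\nu-1}}{B^\nu}+\alpha\big(\Lm|X_\perp^\nu|+\tau_\nu\big)b_\nu.
\end{equation}

\subsection{Step 2: Lyapunov function and its descent}
\begin{proposition}\label{prop:lyap}
There are numbers $E^\nu\ge0$, $\nu\ge0$, such that $\cL^\nu:=\Psi^\nu+E^\nu$ and $T^\nu:=\cL^{\nu-1}-\cL^\nu$ satisfy
\begin{equation}\label{eq:lyap}
h_\nu^2\le C_0\,\alpha T^\nu,\qquad E^\nu\le C_0T^\nu/\delta\qquad\text{for all }\nu\ge1.
\end{equation}
\end{proposition}
The second inequality will be as important as the first. It says that the correction $E^\nu$ is worth at most $C_0/\delta$ steps of the current decrease.

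\begin{proof}[Proof under {\rm(S1)}]
The proximal map is nonexpansive. The pairwise formula for $|A_\perp|$ therefore gives
\[
|V_\perp^\nu|\le|X_\perp^\nu|+\alpha\tau_\nu\le\rho|V_\perp^{\nu-1}|+\alpha\tau_\nu.
\]
Put $q_\nu:=\delta^2|V_\perp^{\nu-1}|/t$ and $\hat\tau_\nu:=\delta\alpha\tau_\nu/t$. Together with \eqref{eq:tau}, we get $q_{\nu+1}\le\rho q_\nu+\delta\hat\tau_\nu$ and $\hat\tau_{\nu+1}\le\rho\hat\tau_\nu+\delta b_\nu$. The right sides are convex combinations, so
\begin{equation}\label{eq:filter}
q_{\nu+1}^2-q_\nu^2\le\delta(\hat\tau_\nu^2-q_\nu^2),\qquad\hat\tau_{\nu+1}^2-\hat\tau_\nu^2\le\delta(b_\nu^2-\hat\tau_\nu^2).
\end{equation}
Let $\chi_1:=(1+\rho+t)t/\delta^2$, $\chi_2:=t/\delta$ and $\sigma:=1-\chi$. Then $\chi=\alpha L/2+\chi_1+\chi_2$. Since $|(I-W)A|\le(1+\rho)|A_\perp|$, inequality \eqref{eq:desc} yields
\begin{align*}
\alpha(\Psi^\nu-\Psi^{\nu-1})&\le-(1-\alpha L/2)b^2+(\chi_1q+\chi_2\hat\tau)b\\
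&\le-\sigma b^2+\tfrac{\chi_1}2(q^2-b^2)+\tfrac{\chi_2}2(\hat\tau^2-b^2).
\end{align*}
Define
\[
E^{\nu-1}:=\frac1{\alpha\delta}\Big[\Big(\frac{\chi_1}2+\frac\sigma4\Big)q_\nu^2+\frac{\chi_1+\chi_2+\sigma}2\,\hat\tau_\nu^2\Big].
\]
Adding the corresponding multiples of \eqref{eq:filter} gives $4\alpha T^\nu\ge\sigma(2b^2+q^2+\hat\tau^2)$. As $h\le b+\hat\tau$, we obtain $h^2\le8\alpha T^\nu/\sigma$. Both coefficients in the bracket are at most $1/2$, so \eqref{eq:filter} also gives
\[
E^\nu\le\frac{q^2+\hat\tau^2+b^2}{2\alpha\delta}\le\frac{2T^\nu}{\sigma\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof under {\rm(S2)}]
Put
\[
K^\nu:=Y^{\nu+1}-Y^\nu,\qquad k_\nu:=\frac{\zeta|K^\nu|}{\Lm},\qquad\hat\tau_\nu:=\frac{\delta\tau_\nu}{\Lm},\qquad a:=\frac{\alpha\Lm}{\zeta^2}.
\]
By (S2), $a\le1/16$ and $\alpha\Lm\le\delta/16$. Hence $\alpha\tau\le\hat\tau/16$, and Lemma~\ref{lem:dis} gives $\alpha\Lm|X_\perp|\le h/16\le(b+\hat\tau/16)/16$. For symmetric $W$ and any matrices $Z,D$,
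\begin{equation}\label{eq:id}
2\ip{D+(I-W)Z}D=|Z+D|^2_{I-W}-|Z|^2_{I-W}+|D|^2_{I+W}.
\end{equation}
We derive four inequalities and add them.

\emph{Function values.} Apply \eqref{eq:id} with $(Z,D)=(V^{\nu-1},B^\nu)$ in twice \eqref{eq:desc}. The remaining terms are at most $\frac3{16}b^2+\frac{17}{128}\hat\tau b$. Therefore
\begin{equation}\label{eq:i1}
2\alpha(\Psi^\nu-\Psi^{\nu-1})+|V^\nu|_{I-W}^2-|V^{\nu-1}|^2_{I-W}\le-|B|^2_{I+W}+\tfrac{65}{256}b^2+\tfrac{17}{256}\hat\tau^2.
\end{equation}

\emph{Increments.} Nonexpansiveness at two consecutive iterations gives $b_{\nu+1}\le|WB^\nu-\alpha K^\nu|$. Square this and use $\alpha|K|=\zeta ak$:
\begin{equation}\label{eq:i2}
\frac{b_{\nu+1}^2-b_\nu^2}\zeta\le-\frac{|B|^2_{I-W^2}}\zeta+2abk+\frac a{16}k^2.
\end{equation}

\emph{Tracking increments.} We have $WG^\nu=K^\nu+(I-W)Y^\nu$. Apply \eqref{eq:id} with $(Z,D)=(Y^\nu,K^\nu)$, and use $I+W\succeq\zeta I$ and \eqref{eq:tau}:
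\begin{equation}\label{eq:i3}
\frac\alpha{\zeta\Lm}\Big(|Y^{\nu+1}|^2_{I-W}-|Y^\nu|^2_{I-W}\Big)\le2abk-ak^2.
\end{equation}

\emph{Tracking error.} By \eqref{eq:tau}, $\hat\tau_{\nu+1}\le\rho\hat\tau_\nu+\delta b_\nu$. Hence
\begin{equation}\label{eq:i4}
\frac{\hat\tau_{\nu+1}^2-\hat\tau_\nu^2}{4\delta}\le\frac{b^2-\hat\tau^2}4.
\end{equation}

Now define
\[
2\alpha E^{\nu-1}:=|V^{\nu-1}|^2_{I-W}+\frac{b_\nu^2}\zeta+\frac\alpha{\zeta\Lm}|Y^\nu|^2_{I-W}+\frac{\hat\tau_\nu^2}{4\delta}.
\]
The left sides of \eqref{eq:i1}--\eqref{eq:i4} add up to $-2\alpha T^\nu$. On the right we use
\[
I+W+\zeta^{-1}(I-W^2)\succeq I.
\]
Indeed, $1+\lambda\ge1$ for an eigenvalue $\lambda\ge0$, and $1-\lambda^2\ge1+\lambda\ge\zeta$ for $\lambda<0$. Moreover, $4bk\le5b^2+\frac45k^2$ gives $a(4bk-\frac{15}{16}k^2)\le\frac5{16}b^2-\frac a8k^2$. In the resulting upper bound, $b^2$ and $\hat\tau^2$ both have the coefficient $-47/256\le-1/8$. We conclude that
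\[
16\alpha T^\nu\ge N^2:=b^2+\hat\tau^2+ak^2.
\]
In particular, $h^2\le2N^2\le32\alpha T^\nu$.

It remains to bound the four terms of $2\alpha E^\nu$. The first is at most $h^2/\delta\le2N^2/\delta$ by Lemma~\ref{lem:dis}. The second is at most $2N^2/\delta$, because $b_{\nu+1}\le b+\zeta ak\le5N/4$ and $\zeta\ge\delta$. The fourth is at most $N^2/(4\delta)$, because $\hat\tau_{\nu+1}\le N$. For the third, note that $(I-W)Y^{\nu+1}=W(G^\nu-K^\nu)$. It is therefore at most
\[
\frac\alpha{\zeta\Lm}\tau_{\nu+1}(\Lm b+|K|)=\frac{\hat\tau_{\nu+1}}\delta(\zeta ab+ak)\le\frac{5N^2}{16\delta}.
\]
Thus $2\alpha E^\nu\le5N^2/\delta$, which gives $E^\nu\le40T^\nu/\delta$.
\end{proof}

\subsection{Step 3: a nearly stationary point}
\begin{lemma}\label{lem:p}
For $\nu\ge1$ there are $p^\nu\in\R^d$ and $g^\nu\in\partial u(p^\nu)$ with
\[
\|p^\nu-\bar v^\nu\|\le\frac{h_\nu}\delta,\qquad\|g^\nu\|^2\le\frac{49C_0T^\nu}\alpha,\qquad|\cL^{\nu-1}-u(p^\nu)|\le\frac{8C_0T^\nu}\delta.
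\]
\end{lemma}
\begin{proof}
Let $\beta:=\alpha/\delta$ and $p:=\prox_{\beta r}(\bar v+\beta\bar s)$, so that $\bar s+(\bar v-p)/\beta\in\partial r(p)$. The subgradient inequality at $p$, followed by \eqref{eq:minor} with $y=p$, gives
\[
R\ge r(\bar v)\ge r(p)+\ip{\bar s}{\bar v-p}+\frac{\|\bar v-p\|^2}\beta\ge R-e+\frac{\|\bar v-p\|^2}\beta.
\]
Hence $\|p-\bar v\|^2\le\beta e\le h^2/\delta^2$, by Lemma~\ref{lem:dis}.

Put $\tilde g:=\nabla f(\bar v)+\bar s$. Averaging \eqref{eq:S} gives $\|\bar s+\bar y\|\le b/\alpha$. By \eqref{eq:track}, Lemma~\ref{lem:dis} and \eqref{eq:small},
\[
\|\tilde g\|\le b/\alpha+Lb+\Lm|X_\perp|\le4h/\alpha.
\]
So $g:=\nabla f(p)+\bar s+(\bar v-p)/\beta\in\partial u(p)$ satisfies
\[
\|g\|\le\|\tilde g\|+(L+1/\beta)h/\delta\le7h/\alpha.
\]
With \eqref{eq:lyap}, this is the second claim.

Finally, \eqref{eq:minor} and smoothness give the first inequality below, and \eqref{eq:wc} gives the second:
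\begin{align*}
\Psi-u(p)&\le e+\|\tilde g\|\|p-\bar v\|+\tfrac L2\|p-\bar v\|^2\le6h^2/(\alpha\delta),\\
u(p)-\Psi\le u(p)-u(\bar v)&\le\|g\|\|p-\bar v\|+\tfrac L2\|p-\bar v\|^2\le8h^2/(\alpha\delta).
\end{align*}
Since $\cL^{\nu-1}=\Psi^\nu+E^\nu+T^\nu$, the third claim follows from \eqref{eq:lyap}.
\end{proof}

By \eqref{eq:lyap}, $\cL^\nu$ is nonincreasing, and $\cL^\nu\ge u(\bar v^\nu)\ge\inf u$. It therefore has a finite limit $\cL^\infty$, and $T^\nu\to0$. Consequently $h_\nu$, $|X_\perp^\nu|$, $|V_\perp^\nu|$ and $g^\nu$ tend to zero, and $u(p^\nu)\to\cL^\infty$.

Any accumulation point of $\{X^\nu\}$ thus has the form $1(x^*)^\top$, and $\bar v^\nu,p^\nu\to x^*$ along a subsequence. The graph of $\partial r$ is closed, so $0\in\partial u(x^*)$. Lower semicontinuity gives $u(x^*)\le\cL^\infty$, and \eqref{eq:wc} at $p^\nu$ gives the reverse inequality. We have proved the following.

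\begin{theorem}\label{thm:asym}
Under Assumptions~\ref{as:f}--\ref{as:a}, $\cL^\nu$ decreases to a finite limit $\cL^\infty$, and the increments, the disagreement and the tracking error vanish. Every accumulation point of $\{X^\nu\}$ equals $1(x^*)^\top$ for some $x^*$ with $0\in\partial u(x^*)$ and $u(x^*)=\cL^\infty$.
\end{theorem}

\section{Convergence Rate under the KL Property}\label{sec:rate}
Fix an accumulation point $X^\infty=1(x^*)^\top$, and suppose that $u$ is KL at $x^*$. Put
\[
u^*:=u(x^*),\qquad\Delta^\nu:=\cL^\nu-u^*\downarrow0,\qquad c:=\frac1{49C_0}.
\]

\subsection{Sequence convergence}
Suppose that $p^\nu\in\mathcal N$, $u(p^\nu)<u^*+\eta$ and $0<\Delta^{\nu-1}<\eta$. We claim that
\begin{equation}\label{eq:master}
T^\nu=\Delta^{\nu-1}-\Delta^\nu\ \ge\ c\,\min\Big\{\delta\Delta^{\nu-1},\ \frac\alpha{\varphi'(\Delta^{\nu-1}/2)^2}\Big\}.
\end{equation}
This is clear if $T^\nu\ge\delta\Delta^{\nu-1}/(16C_0)$. Otherwise Lemma~\ref{lem:p} gives $u(p^\nu)-u^*>\Delta^{\nu-1}/2$. Since $\varphi'$ is nonincreasing, the KL inequality at $p^\nu$ then yields
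\[
1\le\varphi'(\Delta^{\nu-1}/2)^2\|g^\nu\|^2\le\varphi'(\Delta^{\nu-1}/2)^2\,\frac{T^\nu}{c\,\alpha},
\]
which proves the claim. Thus each iteration makes the progress of either a gossip step or a centralized step.

Let $\Phi(s):=2\varphi(s/2)+2\sqrt{\alpha s/\delta}$. This function is concave, and \eqref{eq:master} implies $\Phi'(\Delta^{\nu-1})\sqrt{T^\nu}\ge\sqrt{c\alpha}$. Together with $b_\nu\le\sqrt{C_0\alpha T^\nu}$, this gives
\begin{equation}\label{eq:len}
b_\nu\le7C_0\,\Phi'(\Delta^{\nu-1})\,T^\nu\le7C_0\big(\Phi(\Delta^{\nu-1})-\Phi(\Delta^\nu)\big).
\end{equation}
If $\Delta^{\nu-1}=0$, then $T^\nu=b_\nu=0$, and the outer inequality in \eqref{eq:len} is trivial.

We now run the trapping argument of \cite{ABS}. Let $\mathcal N$ contain the ball of radius $3\varrho$ around $x^*$. By Section~\ref{sec:asym}, there is $\nu_0\ge1$ such that
\[
\Delta^{\nu_0}<\eta,\qquad\|\bar v^{\nu_0}-x^*\|<\varrho,\qquad7C_0\Phi(\Delta^{\nu_0})<\varrho,
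\]
and such that $u(p^\nu)<u^*+\eta$ and $b_\nu+h_\nu/\delta<\varrho$ for all $\nu>\nu_0$. Let $\nu>\nu_0$, and assume that \eqref{eq:len} holds at all indices strictly between $\nu_0$ and $\nu$. Then
\[
\|p^\nu-x^*\|\le\frac{h_\nu}\delta+b_\nu+\sum_{\nu_0<j<\nu}b_j+\|\bar v^{\nu_0}-x^*\|<3\varrho,
\]
so \eqref{eq:len} holds at $\nu$. By induction it holds for all $\nu>\nu_0$, and so does \eqref{eq:master} as long as $\Delta^{\nu-1}>0$.

Hence $\sum_\nu b_\nu<\infty$. Both $\{V^\nu\}$ and $\{X^\nu\}$ have finite length and converge to $X^\infty$, and
\begin{equation}\label{eq:P}
|X^{\nu+1}-X^\infty|\le\cP^\nu:=|V^\nu-X^\infty|\le7C_0\Phi(\Delta^\nu)\qquad\text{for }\nu\ge\nu_0.
\end{equation}

\subsection{Convergence rate analysis}
If some $\Delta^\nu$ vanishes, then $\cP^\nu=0$ from that index on. We may therefore assume that $\Delta^\nu>0$ for all $\nu$.

The function $\omega(s):=1/(\delta s)+\varphi'(s/2)^2/\alpha$ is nonincreasing. By \eqref{eq:master}, its integral over $[\Delta^\nu,\Delta^{\nu-1}]$ is at least $c$. Summing, we find for $0<\epsilon<\Delta^{\nu_0}$ that $\Delta^\nu\le\epsilon$ whenever
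\begin{equation}\label{eq:count}
\nu-\nu_0\ge\frac1c\Big[\frac1{1-\rho}\log\frac{\Delta^{\nu_0}}\epsilon+\frac1\alpha\int_\epsilon^{\Delta^{\nu_0}}\varphi'(s/2)^2\,ds\Big].
\end{equation}
Suppose now that $u$ has exponent $\theta$ and coefficient $\kappa$. Then \eqref{eq:master} reads
\begin{equation}\label{eq:power}
\Delta^{\nu-1}-\Delta^\nu\ge c\min\big\{\delta\Delta^{\nu-1},\ \alpha\kappa^2(\Delta^{\nu-1}/2)^{2\theta}\big\}.
\end{equation}

$\bullet$ \textbf{Case 1: $\theta\in(1/2,1)$.} The second term is eventually the smaller one. By convexity of $s\mapsto s^{1-2\theta}$,
\[
(\Delta^\nu)^{1-2\theta}-(\Delta^{\nu-1})^{1-2\theta}\ge(2\theta-1)c\alpha\kappa^2/4
\]
for large $\nu$. Also $\Phi(s)\le(2+o(1))\varphi(s)$ as $s\downarrow0$. With \eqref{eq:P}, this gives Theorem~\ref{thm:main}(i) below.

\smallskip$\bullet$ \textbf{Case 2: $\theta=1/2$.} Here $\Delta^\nu\le(1-c\min\{\delta,\alpha\kappa^2/2\})\Delta^{\nu-1}$ and $\Phi(s)=O(\sqrt s)$.

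\smallskip$\bullet$ \textbf{Case 3: $\theta\in[0,1/2)$.} The first term in \eqref{eq:power} is eventually the smaller one. So $\Delta^\nu\le(1-c\delta)\Delta^{\nu-1}$ for large $\nu$, and again $\Phi(s)=O(\sqrt s)$.

\smallskip$\bullet$ \textbf{Case 4: $\theta\in[0,1/2)$ and $x^*$ is a strict local minimizer.} Let $C$ denote constants independent of $\nu$. The subgradient
\[
g_i^\nu:=\nabla f(v_i^\nu)-y_i^\nu+(x_i^\nu-v_i^\nu)/\alpha\in\partial u(v_i^\nu)
\]
satisfies $\|g_i^\nu\|\le C(\tau_\nu+\cP^\nu+\cP^{\nu-1})\to0$. By \eqref{eq:wc} and local minimality, $u(v_i^\nu)\to u^*$. Thus for large $\nu$, either $v_i^\nu=x^*$, or else $u(v_i^\nu)>u^*$ and
\[
\|g_i^\nu\|\ge\kappa(u(v_i^\nu)-u^*)^\theta.
\]
If $\theta=0$, the second alternative is eventually impossible, so $V^\nu=X^\infty$ for large $\nu$.

If $\theta>0$, let $\gamma:=(1-\theta)/\theta>1$. Lemma~\ref{lem:growth} in the Appendix gives
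\[
\|v_i^\nu-x^*\|\le2\varphi(u(v_i^\nu)-u^*)\le C\|g_i^\nu\|^\gamma.
\]
With $\pi_\nu:=\tau_\nu+\Lm\cP^{\nu-1}\to0$, we get $\cP^\nu\le C(\pi_\nu^\gamma+(\cP^\nu)^\gamma)$. Hence $\cP^\nu\le C\pi_\nu^\gamma$ for large $\nu$. Using $b_\nu\le\cP^\nu+\cP^{\nu-1}$ in \eqref{eq:tau},
\[
\pi_{\nu+1}\le\rho\pi_\nu+2\Lm\cP^\nu\le(\rho+C\pi_\nu^{\gamma-1})\pi_\nu.
\]
So $\pi_\nu$ decays geometrically, and $\sum_\nu\pi_\nu^{\gamma-1}<\infty$. The same recursion then gives $\pi_\nu=O(\rho^\nu)$, and therefore $\cP^\nu=O(\rho^{\gamma\nu})$.

\subsection{Final convergence results}
\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:f}--\ref{as:a} hold, and let $c=1/(49C_0)$. Suppose that $\{X^\nu\}$ has an accumulation point $X^\infty=1(x^*)^\top$ and that $u$ is KL at $x^*$. Then $\{X^\nu\}$ has finite length and converges to $X^\infty$, the point $x^*$ is stationary for \eqref{P}, and \eqref{eq:P} and \eqref{eq:count} hold for some $\nu_0$.

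If $u$ has exponent $\theta$ and coefficient $\kappa$ at $x^*$, then $\cP^\nu=|V^\nu-X^\infty|$, which bounds $|X^{\nu+1}-X^\infty|$, obeys the following estimates.
\begin{itemize}
\item[\rm(i)] If $\theta\in(1/2,1)$, then
\[
\limsup_{\nu\to\infty}\ \nu^{\frac{1-\theta}{2\theta-1}}\,\cP^\nu\le\frac{14C_0}{\kappa(1-\theta)}\Big(\frac{(2\theta-1)c\,\alpha\kappa^2}4\Big)^{-\frac{1-\theta}{2\theta-1}}.
\]
\item[\rm(ii)] If $\theta=1/2$, then $\cP^\nu=O\big((1-c\min\{1-\rho,\ \alpha\kappa^2/2\})^{\nu/2}\big)$.
\item[\rm(iii)] If $\theta\in[0,1/2)$, then $\cP^\nu=O\big((1-c(1-\rho))^{\nu/2}\big)$.
\item[\rm(iv)] If $\theta\in(0,1/2)$ and $x^*$ is a strict local minimizer, then $\cP^\nu=O(\rho^{\nu(1-\theta)/\theta})$. If $\theta=0$ and $x^*$ is a strict local minimizer, then $\cP^\nu=0$ for all large $\nu$.
\end{itemize}
\end{theorem}

In the next statement, $O(\cdot)$ hides an absolute factor and an additive term independent of $\epsilon$.

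\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main} with $\theta=1/2$, the accuracy $\cP^\nu\le\epsilon$ is reached within:
\begin{itemize}
\item[\rm(a)] $O\big((1+\Lm/\kappa^2)\,\Gamma^{-1}\log(1/\epsilon)\big)$ iterations, if $W$ is symmetric and $\alpha=\Gamma/(16\Lm)$;
\item[\rm(b)] $O\big((1+L/\kappa^2)\log(1/\epsilon)\big)$ iterations, if $\rho\le L/(8\Lm)$ and $\alpha=1/L$;
\item[\rm(c)] $O\big((1+\Lm/\kappa^2)(1-\rho_0)^{-1/2}\log(1/\epsilon)\big)$ multiplications by a symmetric gossip matrix $W_0$ with mixing rate $\rho_0$, if $\alpha=1/(64\Lm)$ and $W=\mathsf T_n(W_0/\rho_0)/\mathsf T_n(1/\rho_0)$. Here $\mathsf T_n$ is the Chebyshev polynomial of degree $n=\lceil(1-\rho_0)^{-1/2}\rceil$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main}(ii). In (a), use $\Gamma\le\delta$. In (b), $t\le1/8$ and $\delta\ge7/8$, so $\chi\le\frac12+\frac{17}{49}<1$. In (c), $\mathsf T_n(s)\ge1+n^2(s-1)$ for $s\ge1$ gives $\rho\le1/2$. Hence $\Gamma\ge1/4$, and (S2) holds.
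\end{proof}

We add three comments.

\smallskip$\bullet$ \emph{On the comparison with \cite{CCS}.} Every stepsize allowed in \cite[Thm.~2]{CCS} satisfies (S1), by Lemma~\ref{lem:cmp}. The condition on $\rho$ in part (b) is weaker than that of \cite[Cor.~1]{CCS}. Part (a) needs no inner gossip loop and has no hidden logarithm. Part (c) uses the fact that we allow negative weights, which Chebyshev acceleration can produce.

\smallskip$\bullet$ \emph{On global inequalities.} Suppose that $\dist(0,\partial u(x))^2\ge\kappa^2(u(x)-\inf u)$ for all $x\in\mathrm{dom}\,\partial u$. With $\Delta^\nu:=\cL^\nu-\inf u$, the proofs of \eqref{eq:master} and \eqref{eq:len} apply from $\nu=1$ on. The iterates then converge to a global minimizer, with no transient and no hypothesis on accumulation points. Part (c) has the order of the communication lower bound of \cite{BLL}, which is stated for the mean-squared smoothness constant.

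\smallskip$\bullet$ \emph{On accumulation points.} One exists whenever $u$ is coercive, since $u(\bar x^{\nu+1})\le\cL^0$ and $X_\perp^\nu\to0$.

\section{Tightness of the Results}\label{sec:tight}
In this section $W$ is any symmetric matrix satisfying Assumption~\ref{as:W}.

\subsection{The stepsize}
\begin{theorem}\label{thm:div}
Let $0<\mu\le\Lm/5$. Suppose that $\alpha\Lm>16\Gamma$, or that
\begin{equation}\label{eq:neg}
2\alpha\Lm\lambda^2>(1+\lambda)^2\quad\text{for some eigenvalue $\lambda$ of $W$}.
\end{equation}
Then there are quadratics $f_i$ on $\R^2$ with $\Lm$-Lipschitz gradients and a $\mu$-strongly convex average, and an initial point, such that SONATA with $r=0$ diverges geometrically.
\end{theorem}
\begin{proof}
Given symmetric $2\times2$ matrices $H_i$, let $\cH$ be the self-adjoint operator on $\R^{m\times2}$ that applies $H_i$ to row $i$. For real $z\le-1$ or $z>1$, define
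\[
Q(z):=W(zI-W)^{-1},\qquad M(z):=\alpha(z-1)\,Q(z)\,\cH\,Q(z).
\]
The operator $M(z)$ is self-adjoint, continuous in $z$, and tends to zero as $|z|\to\infty$.

It suffices to find one such $z_0$ at which $M(z_0)$ has an eigenvalue below $-1$. Indeed, by continuity there are then $z$ with $|z|>1$ and $U\ne0$ such that $M(z)U=-U$. Put
\[
X^0:=Q(z)U,\qquad Y^0:=-U/\alpha=(z-1)Q(z)\cH X^0.
\]
Note that $X^0\ne0$. Choose $f_i(x)=\frac12x^\top H_ix+\ell_i^\top x$, with $\ell_i$ such that $\nabla f_i(x_i^0)=y_i^0$. Since $W(Q(z)+I)=zQ(z)$, we have
\[
W(X^0-\alpha Y^0)=zX^0,\qquad W\big(Y^0+(z-1)\cH X^0\big)=zY^0.
\]
By induction, $(X^\nu,Y^\nu)=z^\nu(X^0,Y^0)$, which diverges.

\emph{Case 1: \eqref{eq:neg} holds.} Take $H_i=\Lm I$. Then $M(-1)$ has the eigenvalue $-2\alpha\Lm\lambda^2/(1+\lambda)^2<-1$.

\emph{Case 2: $\alpha\Lm>16\Gamma$ and \eqref{eq:neg} fails.} Failure at $\lambda=1$ means that $\alpha\Lm\le2$, so $\Gamma<1/8$. If $\Gamma$ were $(1+\lambda_m)^2$, then $\lambda_m<-1/2$ and \eqref{eq:neg} would hold at $\lambda_m$. Hence $s:=1-\lambda_2=\Gamma<1/8$.

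Let $W\psi=\lambda_2\psi$, with $\sum_i\psi_i=0$ and $\sum_i\psi_i^2=m$. Let $Z:=[1,\psi]$, whose rows are $z_i^\top=(1,\psi_i)$, and let $n_i:=z_i/\|z_i\|$. Define
\[
H_i:=\mu I-(\Lm-\mu)\Big(n_in_i^\top-\frac1m\sum_jn_jn_j^\top\Big).
\]
The matrix in parentheses is a difference of two matrices lying between $0$ and $I$, so $\|H_i\|_2\le\Lm$. The average of the $H_i$ is $\mu I$. Furthermore,
\[
\|z_i\|^2-\ip{n_j}{z_i}^2=\frac{(\psi_i-\psi_j)^2}{1+\psi_j^2},
\]
and for each $j$ the average of the right side over $i$ equals $1$. Since $|Z|^2=2$,
\[
\ip Z{\cH Z}=2\mu-(\Lm-\mu)\le-\tfrac25\Lm.
\]
Take $z_0:=1+s$ and $U:=[s1,\ (2s/\lambda_2)\psi]$. Then $Q(z_0)U=Z$, and $\lambda_2>7/8$ gives $|U|^2=s^2(1+4/\lambda_2^2)<\frac{32}5s^2$. Therefore
\[
\ip U{M(z_0)U}\le-\tfrac25\alpha\Lm s<-\tfrac{32}5s^2<-|U|^2.\qedhere
\]
\end{proof}

Thus (S2) is optimal up to an absolute factor for each symmetric $W$. Condition (S1), which sees only $\rho$, is asymptotically exact at both ends of its range. To see this, let $L=\Lm$. On a network with eigenvalue $-\rho$, condition \eqref{eq:neg} gives divergence for
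\[
\alpha L>\min\{2,\ (1-\rho)^2/(2\rho^2)\}.
\]
The supremum of the values of $\alpha L$ allowed by (S1) tends to $2$ as $\rho\to0$, and equals $(1+o(1))(1-\rho)^2/2$ as $\rho\to1$.

\subsection{The rates}
Let $W\psi=\lambda\psi$ with $|\lambda|=\rho$ and $\sum_i\psi_i^2=m$. For $\xi\in\R$, put $r_\theta(\xi):=(\kappa(1-\theta)|\xi|)^{1/(1-\theta)}$. This function is convex, and $|r_\theta'|=\kappa r_\theta^\theta$ away from zero. So it has KL exponent $\theta$ and coefficient $\kappa$ at $0$.

\smallskip\noindent\textbf{Example A (parts (i)--(iii)).} Take $d=2$, $f_i=0$, $r(\xi,\xi')=r_\theta(\xi)$ and $X^0=[1,\psi]$. Then $Y^\nu=0$ and $X^\nu=[\xi_\nu1,\ \lambda^\nu\psi]\to0$, where $\xi_{\nu+1}=\prox_{\alpha r_\theta}(\xi_\nu)$. Consequently,
\[
|X^\nu-X^\infty|\ge\max\{\rho^\nu,\xi_\nu\}.
\]
The first term shows that the order $1-\rho$ in (ii) and (iii) cannot be improved. If $\theta=1/2$, then $\xi_\nu=(1+\alpha\kappa^2/2)^{-\nu}$, which matches the other term in (ii).

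If $\theta>1/2$, the relation $\xi_{\nu-1}=\xi_\nu+\alpha\kappa r_\theta(\xi_\nu)^\theta$ gives $\xi_{\nu-1}/\xi_\nu\to1$. By the mean value theorem, the increments of $r_\theta(\xi_\nu)^{1-2\theta}$ then tend to $(2\theta-1)\alpha\kappa^2$. Hence
\[
\nu^{\frac{1-\theta}{2\theta-1}}\xi_\nu\to\frac1{\kappa(1-\theta)}\big((2\theta-1)\alpha\kappa^2\big)^{-\frac{1-\theta}{2\theta-1}},
\]
which is the bound in (i) without its numerical factors.

For $\theta=0$, the iterates approach a global minimizer and never reach it. So strictness cannot be dropped from (iv). This example also satisfies both conditions proposed for finite termination in the discussion after \cite[Cor.~1]{CCS}, which therefore need an additional hypothesis.

\smallskip\noindent\textbf{Example B (part (iv)).} Take $d=1$, $\theta\in(0,1/2)$, $f_i(x)=\psi_ix$ and $r=r_\theta$. Then $u=r_\theta$ has a strict minimum at $0$, and $Y^\nu=\lambda^\nu\psi$. Let $\gamma=(1-\theta)/\theta$. From $\alpha Y^\nu=X^\nu-V^\nu-\alpha S^\nu$ and $|s_i^\nu|=C|v_i^\nu|^{1/\gamma}$, we get
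\[
\rho^\nu\le C\big(\cP^{\nu-1}+\cP^\nu+(\cP^\nu)^{1/\gamma}\big).
\]
This rules out $\cP^\nu=o(\rho^{\gamma\nu})$. In particular, the convergence is not superlinear.

\begin{corollary}
Let $W$ be symmetric and $\kappa^2\le2\Lm/5$. Consider the problems \eqref{P} with $L_i\le\Lm$ that have KL exponent $1/2$ and coefficient $\kappa$ at the limit point. Under the best constant stepsize for this class, the worst-case number of iterations of SONATA is $\Theta\big(\Lm\kappa^{-2}\Gamma^{-1}\log(1/\epsilon)\big)$ as $\epsilon\to0$.
\end{corollary}
\begin{proof}
The upper bound is Corollary~\ref{cor}(a). If $\alpha>16\Gamma/\Lm$, apply Theorem~\ref{thm:div} with $\mu=\kappa^2/2$. Its objective satisfies $\|\nabla u\|^2\ge\kappa^2(u-\min u)$ everywhere, and SONATA diverges. If $\alpha\le16\Gamma/\Lm$, the error in Example A is at least $(1+8\Gamma\kappa^2/\Lm)^{-\nu}$.
\end{proof}

\section{Concluding Remarks}
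Under the KL property of the objective alone, SONATA converges on every connected network. For each symmetric mixing matrix, we have determined its stepsize threshold and its rates up to absolute constants. For nonsymmetric matrices, our stepsize condition is sharp only in the worst case over matrices with a given $\rho$, and we do not know the threshold of an individual matrix. We have not determined the exact constant in the threshold, and we have not treated time-varying directed networks.

\appendix
\section{Appendix for the rate analysis}
The first lemma is the standard passage from the KL inequality to a growth bound. We include an Ekeland-type proof for completeness.

\begin{lemma}\label{lem:growth}
Let $u$ be KL at a strict local minimizer $x^*$, and put $u^*=u(x^*)$. Then $\|v-x^*\|\le2\varphi(u(v)-u^*)$ whenever $(v,u(v))$ is close enough to $(x^*,u^*)$.
\end{lemma}
\begin{proof}
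Choose a closed ball $\mathbb B\subset\mathcal N$ with center $x^*$ and radius $\varrho$, on which $u>u^*$ except at $x^*$. Let $\|v-x^*\|<\varrho/2$, $u(v)-u^*<\eta/2$ and $\varphi(u(v)-u^*)<\varrho/4$. The lower semicontinuous function
\[
x\mapsto\varphi(\min\{u(x)-u^*,\eta/2\})+\tfrac12\|x-v\|
\]
attains its minimum over $\mathbb B$ at some $w$. Comparison with $x=v$ gives $\|w-v\|\le2\varphi(u(v)-u^*)$ and $s:=u(w)-u^*<\eta/2$. In particular, $w$ lies in the interior of $\mathbb B$.

Suppose that $s>0$. By concavity of $\varphi$, the point $w$ also minimizes $\varphi'(s)u(x)+\frac12\|x-v\|$ over $\mathbb B$. Fermat's rule gives $\varphi'(s)\dist(0,\partial u(w))\le\frac12$, contradicting the KL inequality. Hence $s=0$ and $w=x^*$.
\end{proof}

The tuning in \cite[Thm.~2]{CCS} requires $\rho<1/\sqrt5$ and $1/\alpha>L+14\Lm^2\rho^2\gamma$, for a parameter $\gamma>1/(2L(1-5\rho^2))$. It therefore implies the hypothesis of the next lemma.

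\begin{lemma}\label{lem:cmp}
If $\rho<1/\sqrt5$ and $\alpha L+\dfrac{7t^2}{\alpha L(1-5\rho^2)}<1$, then {\rm(S1)} holds.
\end{lemma}
\begin{proof}
The hypothesis gives $t^2<\alpha L(1-\alpha L)/7\le1/28$, so $(2+t)^2<4.8$. By the arithmetic--geometric mean inequality, it also gives
\[
1-\frac{\alpha L}2>\frac{\alpha L}2+\frac{7t^2}{\alpha L(1-5\rho^2)}\ge t\sqrt{\frac{14}{1-5\rho^2}}.
\]
It thus suffices to show that $4.8(1-5\rho^2)\le14(1-\rho)^4$. The tangent at $\rho=1/3$ gives $14(1-\rho)^4\ge\frac{224}{27}(1-2\rho)\ge8(1-2\rho)$. Finally,
\[
8(1-2\rho)-4.8(1-5\rho^2)=24\rho^2-16\rho+3.2>0.\qedhere
\]
\end{proof}

\end{document}
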